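\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dis}[thm]{Discussion}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Codes}{\mathcal C}
\newcommand{\nst}{\mathbf{nst}^{\mathrm{pr}}_\kappa}
\newcommand{\Spr}{S^\kappa_{\mathrm{pr}}}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\seq}{\subseteq}
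\newcommand{\ext}{\trianglelefteq}

\title{Additivity and Cofinality of the Higher Null Ideal:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumhauer, Goldstern and Shelah expressed the additivity and the cofinality
of Shelah's null ideal on $2^\kappa$, for $\kappa$ Mahlo, in terms of
\begin{enumerate}
\item an ideal of nowhere stationary subsets of $\kappa$,
\item reduced products of quotients of the null ideals below $\kappa$,
\item the corresponding quotient at $\kappa$.
\end{enumerate}
We give a short proof of their theorem from the definitions.
The proof works for every strongly inaccessible $\kappa$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a strongly inaccessible cardinal $\kappa$, Shelah \cite{Sh17} defined an
analogue $\QQ_\kappa$ of random forcing, and with it an ideal
$\id(\QQ_\kappa)$ of \emph{higher null sets} on $2^\kappa$. The definition is
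recursive: a condition is a tree from which a null set of nodes has been
removed at each of a thin set of inaccessible levels. The sequences that pass
through such removed nodes cofinally often give rise to a subideal
$\id^-(\QQ_\kappa)$.

\subsection*{The characterization theorem}

Baumhauer, Goldstern and Shelah \cite{BGS} studied the Cicho\'n diagram of
these ideals. Their paper does not name a main theorem. We take it to be the
central structural result, Theorems 3.3.16 and 3.3.17 (all numbers refer to
the arXiv version of June 2018). For $\kappa$ Mahlo it says that
\begin{align*}
\cf(\id^-(\QQ_\kappa))&=\cf(\nst)+\sup\{\cf(\Pi_S):S\in\nst\},\\
\cf(\id(\QQ_\kappa))&=\cf(\id^-(\QQ_\kappa))
   +\cf(\id(\QQ_\kappa)/\id^-(\QQ_\kappa)),
\end{align*}
and that the dual formulas hold for the additivities. Here $\nst$ is an ideal
of nowhere stationary sets, and $\Pi_S$ is the reduced product of the
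quotients $\id(\QQ_\delta)/\id^-(\QQ_\delta)$ for $\delta\in S$. We prove all
four formulas, without the Mahlo assumption. The forcing models of \cite{BGS}
are not treated here.

\subsection*{Comparison with earlier work}

The only earlier proof we know is the one in \cite{BGS}, and we keep its
strategy. Inequalities in one direction come from building a branch that
escapes a given null set. For the other direction one covers a set up to
errors, pushes the errors to lower levels, and repeats.

We regard a sequence of null sets as a single set of nodes, called a
\emph{code}, and work with its closure under limits of chains. This saves
the following steps.
\begin{itemize}
\item One preorder on codes accounts for both $\nst$ and the products
$\Pi_S$. One construction of a branch then replaces the normal form theorem,
the Baire theorem and the two separate Galois--Tukey constructions
\cite[3.3.1, 3.3.3, 3.3.4, 3.3.12]{BGS}.
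\item Levels at which $\id=\id^-$ are treated like any other error. The
preliminary removal of these levels (\cite[4.6]{Sh17}, \cite[3.2.7]{BGS})
is not needed.
\item The errors are collected by a direct induction, without the regressive
functions and systems of clubs of \cite[3.2.6]{BGS}.
\item The two iterations in \cite[3.3.16, 3.3.17]{BGS} each have their own
bookkeeping and verification. Here both rest on Lemma~\ref{descent}, which is
proved by looking at a shortest uncovered node.
\end{itemize}
For the cofinality, \cite{BGS} also quote Shelah's revised GCH theorem
\cite{Sh00}. We still need a special case of it, and we prove that case in
full. Nothing beyond textbook set theory is used without proof.

\subsection*{Overview of the paper}
\begin{itemize}
\item Section~\ref{prelim} contains the definitions.
\item Section~\ref{tools} contains three tools, for building branches,
correcting errors and counting.
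\item Section~\ref{main} contains the theorem and its proof.
\item Section~\ref{diagonal} records, for completeness, the inequality
$\cov\le\non$ that is highlighted in the abstract of \cite{BGS}.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $\kappa$ is inaccessible, which always means strongly
inaccessible.

\subsection{Nowhere Stationary Sets and Sets of Nodes}

\begin{dfn}
A set of ordinals $S$ is \emph{nowhere stationary} if there is no $\alpha$ of
uncountable cofinality such that $S\cap\alpha$ is stationary in $\alpha$.
\end{dfn}

\begin{fact}\label{ns}
\leavevmode
\begin{enumerate}[(a)]
\item The nowhere stationary sets of inaccessibles below $\kappa$ are closed
under subsets, finite unions, and diagonal unions
$\{\delta:(\exists i<\delta)\ \delta\in S_i\}$.
\item Let $S$ be nowhere stationary and $\alpha<\beta$, with $\beta$ a limit
ordinal. Then there is an \emph{$S$-ladder from $\alpha$ to $\beta$}: a
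strictly increasing continuous sequence
$\langle\gamma_i:i<\cf(\beta)\rangle$, cofinal in $\beta$, with
$\gamma_0=\alpha$ and $\gamma_i\notin S$ for all limit $i>0$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) At a regular uncountable cardinal the nonstationary ideal is normal. A
singular ordinal of uncountable cofinality has a club that contains no
inaccessibles.

(b) If $\cf(\beta)>\omega$, use a club of $\beta$ disjoint from $S$.
Otherwise there are no limit indices.
\end{proof}

\begin{notation}
Let $N,M\seq 2^{\le\kappa}$. We write $\lg(x)$ for the length of a sequence
$x$, and $\ext$ for ``is an initial segment of''.
\begin{enumerate}
\item $N_\delta=N\cap2^\delta$ and
$\supp(N)=\{\delta:N_\delta\ne\emptyset\}$.
\item $N'$ is the set of all $x\in2^{\le\kappa}$ of nonzero limit length such
that $x\on\delta\in N$ for cofinally many $\delta<\lg(x)$. We put
\[
\overline N=N\cup N',\qquad \lim N=N'\cap 2^\kappa.
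\]
\item $x\ext_N y$ means that $x\ext y$ and that $y\on\delta\notin N$ whenever
$\lg(x)<\delta\le\lg(y)$.
\item $N\seq^*M$ means that $N\setminus M\seq2^{\le\gamma}$ for some
$\gamma<\kappa$.
\item For $x,y$ of the same limit length, $x=^*y$ means that they agree on a
final segment. For $A\seq2^\delta$, $A^*$ is the closure of $A$ under $=^*$.
\end{enumerate}
Note that $(\overline N)'=N'$, and that $N\seq^*M$ implies $N'\seq^*M'$. The
relation $\ext_N$ is transitive. The union of a $\ext_N$-chain is a
$\ext_N$-upper bound of the chain whenever its length is not in $\supp(N)$.
\end{notation}

\subsection{Null Sets and Codes}

The next definition is that of \cite{Sh17} and \cite{BGS}, with a sequence
$\langle N_\delta:\delta\in S\rangle$ replaced by its union. Our $\lim N$ is
called $\mathrm{set}^-_0(\vec N)$ in \cite{BGS}.

\begin{dfn}
By recursion on the inaccessible cardinal $\kappa$:
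\begin{enumerate}
\item $N\seq2^{<\kappa}$ is \emph{small} if $\supp(N)$ is a nowhere
stationary set of inaccessibles and $N_\delta\in\id(\QQ_\delta)$ for all
$\delta\in\supp(N)$.
\item $\QQ_\kappa$ consists of the trees
\[
p(\tau,N)=\{\nu\in2^{<\kappa}:\nu\ext\tau\text{ or }\tau\ext_N\nu\}
\qquad(\tau\in2^{<\kappa},\ N\text{ small}).
\]
Such a tree has trunk $\tau$, and its set of cofinal branches is
$[p(\tau,N)]=\{\eta\in2^\kappa:\tau\ext_N\eta\}$.
\item $A\seq2^\kappa$ is in $\wid(\QQ_\kappa)$ if every $p\in\QQ_\kappa$
contains some $q\in\QQ_\kappa$ with $[q]\cap A=\emptyset$.
\item $A$ is \emph{null}, or in $\id(\QQ_\kappa)$, if it is a union of at most
$\kappa$ sets from $\wid(\QQ_\kappa)$.
\item $A\in\id^-(\QQ_\kappa)$ if $A\seq\lim N$ for some small $N$.
\item $\Pr(\kappa)$ says that some null set meets $[p]$ for every
$p\in\QQ_\kappa$.
\end{enumerate}
We abbreviate $\id(\QQ_\delta)$ and $\id^-(\QQ_\delta)$ to $\id_\delta$ and
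$\id^-_\delta$. Since $[p(\tau,M\cup N)]$ is disjoint from $\lim N$, we have
$\id^-_\kappa\seq\id_\kappa$.
\end{dfn}

\begin{dfn}
A \emph{code} (for $\kappa$) is a small set $N$ such that $N_\delta$ is closed
under $=^*$ for all $\delta\in\supp(N)$. The set $\Codes$ of all codes is
preordered by
\[
N\preceq M\quad\Leftrightarrow\quad
N_\delta\setminus M_\delta\in\id^-_\delta
\text{ for all but boundedly many inaccessible }\delta<\kappa.
\]
\end{dfn}

\begin{fact}\label{codes}
\leavevmode
\begin{enumerate}[(a)]
\item If $A$ is null, so is $A^*$. Every small set is contained in a code.
\item Finite unions of codes are codes. Any family of at most $\kappa$ codes
has a $\seq^*$-upper bound in $\Codes$.
\item If $N,M$ are codes and $N\seq^*\overline M$, then $N\preceq M$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) By induction on $\kappa$, adding a fixed sequence modulo $2$ preserves
small sets, hence conditions, hence null sets. The set $A^*$ is a union of
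$2^{<\kappa}=\kappa$ translates of $A$. For the second statement, apply the
first at every level.

(b) Use \ref{ns}(a) and the closure of $\id_\delta$ under unions of size
$\delta$. A bound for $\langle N^i:i<\kappa\rangle$ is
$\{x:(\exists i<\lg(x))\ x\in N^i\}$.

(c) For inaccessible $\delta<\kappa$ the set $M\cap2^{<\delta}$ is a code for
$\delta$, so $M'\cap2^\delta\in\id^-_\delta$.
\end{proof}

\subsection{The Cardinal Characteristics}

\begin{dfn}
For a directed preorder $D$, let $\add(D)$ be the least size of an unbounded
subset ($\infty$ if there is none), and let $\cf(D)$ be the least size of a
cofinal subset. Besides $(\Codes,\preceq)$ we consider:
\begin{enumerate}
\item the ideals $\id_\delta$ and $\id^-_\delta$, ordered by inclusion, and
the quotient $\id_\delta/\id^-_\delta$, ordered by inclusion modulo
$\id^-_\delta$;
\item the family $\nst$ of nowhere stationary subsets of
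$\Spr=\{\delta<\kappa:\delta\text{ is inaccessible and }\Pr(\delta)\}$,
ordered by inclusion modulo bounded sets, also written $\seq^*$;
\item for $S\in\nst$, the product
$\Pi_S=\prod_{\delta\in S}\id_\delta/\id^-_\delta$, where $a\le^*b$ if
$a(\delta)\le b(\delta)$ outside a bounded subset of $\kappa$.
\end{enumerate}
\end{dfn}

The cofinality of a directed preorder is $1$ or infinite. So the product of
two such cofinalities, or of suprema of them, is their maximum.

\begin{fact}\label{tukey}
Let $D,E$ be directed preorders. Then $\add(E)\le\add(D)$ and
$\cf(D)\le\cf(E)$ under either of the following assumptions:
\begin{enumerate}[(a)]
\item There are $\phi:D\to E$ and $\psi:E\to D$ such that $\phi(d)\le e$
implies $d\le\psi(e)$.
\item There is a monotone $\psi:E\to D$ with cofinal range.
\end{enumerate}
\end{fact}

\begin{proof}
In (a), $\phi$ preserves unbounded sets and $\psi$ preserves cofinal sets. In
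(b), choose $\phi(d)$ with $d\le\psi(\phi(d))$ and apply (a).
\end{proof}

\section{Tools}\label{tools}

The three subsections can be read independently of each other.

\subsection{Building Branches}

\begin{dfn}
Let $M$ be a code. A set $D\seq2^{<\kappa}$ is \emph{$M$-dense} if for every
$\tau\in2^{<\kappa}$ there is $\nu\in D\setminus\{\tau\}$ with
$\tau\ext_M\nu$. For example, $2^{<\kappa}$ is always $M$-dense.
\end{dfn}

\begin{lem}\label{branch}
\leavevmode
\begin{enumerate}[(a)]
\item If $M$ is a code and $\lg(\tau)\le\alpha<\kappa$, then $\tau\ext_M\nu$
for some $\nu\in2^\alpha$.
\item Let $A$ be null. Every code is contained in a code $M$ with the
following property: for every $M$-dense $D$ and every $\tau\in2^{<\kappa}$
there is $\eta\in(\lim D)\setminus A$ with $\tau\ext_M\eta$.
\end{enumerate}
In particular, $[p]$ is not null for any $p\in\QQ_\kappa$.
\end{lem}

\begin{dis}
The simultaneous induction follows \cite[Section 1]{Sh17}. The choice of $M$
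is the diagonalization behind Shelah's normal form for null sets
\cite[3.16]{Sh17}.
\end{dis}

\begin{proof}
We prove both parts by induction on $\kappa$.

(a) We use a further induction on $\alpha$, for all $\tau$ at once. Only limit
ordinals $\alpha>\lg(\tau)$ need attention. If $\alpha\in\supp(M)$, apply (b)
at the inaccessible $\alpha$ to the null set $M_\alpha$, the code
$M\cap2^{<\alpha}$ and $D=2^{<\alpha}$. Otherwise extend $\tau$ step by step
along a $\supp(M)$-ladder from $\lg(\tau)$ to $\alpha$, taking unions at limit
steps and at the end.

(b) Write $A=\bigcup_{i<\kappa}A_i$ with $A_i\in\wid(\QQ_\kappa)$. For each
pair $(i,\rho)$ for which this is possible, fix a code $N^{i,\rho}$ with
$[p(\rho,N^{i,\rho})]\cap A_i=\emptyset$. By \ref{codes}(b) there is a code
$M$ that contains the given one and satisfies $N^{i,\rho}\seq^*M$ for all
these pairs. Let $E\seq\kappa$ be a club disjoint from $\supp(M)$.

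Given $D$ and $\tau$, we build a strictly $\ext_M$-increasing chain
$\langle\eta_i:i<\kappa\rangle$ with $\eta_0=\tau$. The step from $\eta_i$ to
$\eta_{i+1}$ has three parts.
\begin{enumerate}
\item Take a condition inside $p(\eta_i,M)$ whose branches avoid $A_i$, and
let $\rho$ be its trunk. Then $\eta_i\ext_M\rho$, and $N^{i,\rho}$ is defined
by \ref{codes}(a).
\item Take $\alpha\in E$ above $\lg(\rho)$ with
$N^{i,\rho}\setminus M\seq2^{\le\alpha}$. By (a) there is $\nu\in2^\alpha$
with $\rho\ext_{M\cup N^{i,\rho}}\nu$. Then
$[p(\nu,M)]\seq[p(\rho,N^{i,\rho})]$, so $[p(\nu,M)]$ avoids $A_i$.
\item Let $\eta_{i+1}\in D$ be a proper $\ext_M$-extension of $\nu$.
\end{enumerate}
At limit steps take the union. Its length lies in $E$, so it is a
$\ext_M$-upper bound. Finally, $\eta=\bigcup_{i<\kappa}\eta_i$ lies outside
$A$ by part 2, and in $\lim D$ by part 3.
\end{proof}

\begin{cor}\label{splice}
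Let $M$ be a code, let $\delta\le\kappa$ be inaccessible, and let
$x\in2^\delta\setminus\overline M$. For every $\tau\in2^{<\delta}$ there is
$y=^*x$ with $\tau\ext_My$.
\end{cor}

\begin{proof}
As $x\notin\overline M$, there is $\alpha\in[\lg(\tau),\delta)$ with
$x\on\alpha\ext_Mx$. Take $\nu\in2^\alpha$ with $\tau\ext_M\nu$, and obtain $y$
from $x$ by replacing $x\on\alpha$ with $\nu$. The levels of $M$ are closed
under $=^*$, so $\nu\ext_My$.
\end{proof}

\begin{cor}\label{pr}
$\Pr(\kappa)$ holds if and only if $\id_\kappa\ne\id^-_\kappa$.
\end{cor}

\begin{proof}
Since $\lim N$ avoids $[p(\emptyset,N)]$, a witness for $\Pr(\kappa)$ is not
in $\id^-_\kappa$. Conversely, suppose that $\Pr(\kappa)$ fails and $A$ is
null. Then $A^*$ avoids some $[p(\tau,M)]$, and we may take $M$ to be a code.
By \ref{splice}, no $x\in2^\kappa\setminus\lim M$ lies in $A$. So
$A\in\id^-_\kappa$.
\end{proof}

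\begin{cor}\label{lower}
For every null set $A$ there is a code $M$ such that all codes $N$ satisfy
\[
\lim N\seq A\quad\Rightarrow\quad N\preceq M.
\]
\end{cor}

\begin{proof}
Take $M$ from \ref{branch}(b), and suppose $N\not\preceq M$. By
\ref{codes}(c) there are arbitrarily long $x\in N\setminus\overline M$. The
levels of $N$ are closed under $=^*$, so \ref{splice} shows that $N$ is
$M$-dense. Hence $\lim N\not\seq A$.
\end{proof}

\subsection{Correcting Errors}

If $N\preceq M$, then $M$ covers $N$ up to an error $N_\delta\setminus M_\delta$
at each level. The first lemma shows that a single code accounts for all these
errors. The second shows that nothing is left after $\omega$ corrections.

\begin{lem}\label{glue}
If $N\preceq M$, then $N\seq^*M\cup R'$ for some code $R$.
\end{lem}

\begin{proof}
Let $X_\delta=N_\delta\setminus M_\delta$ and
$S=\{\delta\in\supp(N):X_\delta\in\id^-_\delta\}$. We show by induction on
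$\beta\le\kappa$ that for every $\alpha\le\beta$ there is a code $R$ with
\[
\supp(R)\seq(\alpha,\beta)\qquad\text{and}\qquad
X_\delta\seq R'\ \text{ for all }\delta\in S\cap(\alpha,\beta].
\]
The lemma is the case $\alpha=0$, $\beta=\kappa$.

The case $\beta=\alpha$ is trivial, and so is the successor step, since $S$
contains no successors. For a limit $\beta>\alpha$, take an $S$-ladder
$\langle\gamma_i:i<\cf(\beta)\rangle$ from $\alpha$ to $\beta$. Let $R^i$ be a
code for the pair $\gamma_i,\gamma_{i+1}$, and let $R=\bigcup_iR^i$. This takes
care of every $\delta\in S\cap(\alpha,\beta)$, because each of them lies in
some interval $(\gamma_i,\gamma_{i+1}]$.

\underline{Why is $R$ a code?} The supports of the $R^i$ are disjoint, so we
only have to check that $\supp(R)$ is nowhere stationary. Let
$\cf(\lambda)>\omega$. If the $\gamma_i$ below $\lambda$ are cofinal in
$\lambda$, they form a club of $\lambda$ that avoids $\supp(R)$. If not, a
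final segment of $\lambda$ meets at most one of the sets $\supp(R^i)$.

Finally, if $\beta\in S$, take a code for $\beta$ that witnesses
$X_\beta\in\id^-_\beta$, and add its nodes of length greater than $\alpha$ to
$R$.
\end{proof}

\begin{lem}\label{descent}
Let $M$ and $N^n$ $(n<\omega)$ be codes with $N^n\seq^*M\cup(N^{n+1})'$ for all
$n$. Then $\lim N^0\seq\lim M$.
\end{lem}

\begin{dis}
This isolates the well-foundedness argument at the end of the proof of
\cite[3.3.17]{BGS}. In the present form it also applies to the cofinality.
\end{dis}

\begin{proof}
Fix $\gamma<\kappa$ such that all the inclusions hold for nodes of length
greater than $\gamma$, and consider only such nodes. Suppose that $x$ is a
shortest node in $\bigcup_nN^n\setminus\overline M$, say $x\in N^n$. Then
$x\in(N^{n+1})'$, so minimality gives $x\in(\overline M)'\seq\overline M$, a
contradiction. Thus $N^0\seq^*\overline M$, and
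$\lim N^0\seq\lim\overline M=\lim M$.
\end{proof}

\subsection{Counting}

\begin{lem}[Shelah]\label{cover}
For every cardinal $\mu$ there are an infinite cardinal $\sigma<\kappa$ and a
family $P\seq[\mu]^{<\kappa}$ with $|P|\le\mu$ such that every
$X\in[\mu]^{<\kappa}$ is covered by at most $\sigma$ members of $P$.
\end{lem}

\begin{dis}
This is a covering form of the revised GCH theorem \cite{Sh00}, in the case
where the strong limit cardinal is inaccessible. The method below, using
functions that differ modulo an ideal, is Shelah's; see
\cite[Section 1]{Sh06}. Induction on functions modulo an $\aleph_1$-complete
ideal goes back to \cite{GH}. Inaccessibility keeps the proof short, because
$\kappa$ is closed under sums and products of fewer than $\kappa$ cardinals.
\end{dis}

\begin{proof}
We use induction on $\mu$. For $\mu<\kappa$ take the singletons. If
$\cf(\mu)<\kappa\le\mu$, write $\mu$ as the supremum of fewer than $\kappa$
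smaller cardinals, take the union of their families, and add up their
cardinals $\sigma$. So assume $\cf(\mu)\ge\kappa$.

Let $J$ range over the proper $\aleph_1$-complete ideals on cardinals
$\theta<\kappa$. There are at most $\kappa$ of them. Call a family of functions
\emph{$J$-separated} if any two distinct members agree only on a set in $J$.

\medskip
\underline{Case 1:} For every $J$, all $J$-separated families of functions
$\theta\to\mu$ have size at most $\mu$.

Choose a maximal such family for each $J$. Let $H$ be their union, and let
$P=\{\ran(h):h\in H\}$. Given $f:\theta\to\mu$, consider the $\aleph_1$-complete
ideal generated by the sets $\{i:f(i)=h(i)\}$, for $h\in H$ with domain
$\theta$. If it were proper, $f$ would contradict the maximality of the family
chosen for it. So $\ran(f)$ is covered by countably many members of $P$.

\medskip
\underline{Case 2:} For some $J$ there is a $J$-separated family of $\mu^+$
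functions $\theta\to\mu$.

Fix this $J$; ``almost everywhere'' refers to it. Say that $g:\theta\to\mu+1$
\emph{has room for $\lambda$ on $Y\seq\theta$} if there are
$f_\xi:\theta\to\mu$ $(\xi<\lambda)$ such that, for all $\xi\ne\zeta$, we have
$f_\xi<g$ and $f_\xi\ne f_\zeta$ almost everywhere on $Y$. Witnesses on two
disjoint sets can be pasted together, index by index.

The constant function $\mu$ has room for $\mu$ on $\theta$. Since $J$ is
$\aleph_1$-complete, the relation ``smaller almost everywhere'' is
well-founded. Let $g$ be minimal in this relation among the functions that
have room for $\mu$ on $\theta$.

\underline{Claim:} $g$ does not have room for $\mu^+$ on $\theta$.

Let $K$ consist of those $Y\seq\theta$ for which some $g'$ has room for $\mu$
on $Y$ and is smaller than $g$ almost everywhere on $Y$. By pasting, $K$ is an
ideal containing $J$, and by minimality it is proper. Take an ultrafilter $U$
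on $\theta$ disjoint from $K$.

If the claim fails, the $\mu^+$ witnesses are distinct modulo $U$, and so are
linearly ordered by $<_U$. One of them, $h$, has at least $\mu$ predecessors.
(Otherwise any $\mu$ of them generate an initial segment of size $\mu$, and a
witness outside this segment gives a contradiction.) Since
$2^\theta<\cf(\mu)$, there is a single $Y\in U$ on which $\mu$ of these
predecessors are smaller than $h$. Then $h$ shows that $Y\in K$, which is
impossible. This proves the claim.

\underline{The family $P$.} Let $Y=\{i:0<g(i)<\mu\}$. Outside $Y$ we have
$g=\mu$ almost everywhere, so $g$ has room for $\mu^+$ there. By the claim,
$g$ does not have room for $\mu^+$ on $Y$; in particular $Y\notin J$. Let
$f_\xi$ $(\xi<\mu)$ witness that $g$ has room for $\mu$. After changing each of
them on a set in $J$, we have $f_\xi(i)<g(i)$ for all $i\in Y$.

For $i\in Y$ the induction hypothesis provides $\sigma_i$ and
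$P_i\seq[g(i)]^{<\kappa}$ with $|P_i|\le|g(i)|$. Let
$V\seq\prod_{i\in Y}P_i$ be a maximal $J$-separated family. Each $P_i$ injects
into $g(i)$, so $|V|\le\mu$. Put $P=\{u_v:v\in V\}$, where
\[
u_v=\bigl\{\xi<\mu:\{i\in Y:f_\xi(i)\in v(i)\}\notin J\bigr\}.
\]
The map $\xi\mapsto f_\xi\on\{i\in Y:f_\xi(i)\in v(i)\}$ is injective on $u_v$,
and its values are subsets of $\theta\times\bigcup_iv(i)$. Hence
$|u_v|<\kappa$.

\underline{Why does $P$ work?} Let $X\in[\mu]^{<\kappa}$. For $i\in Y$, cover
$\{f_\xi(i):\xi\in X\}$ by a family $Q_i\seq P_i$ of size at most $\sigma_i$.
By maximality, each $w\in\prod_{i\in Y}Q_i$ agrees with some $v_w\in V$ on a
set that is not in $J$. For each $\xi\in X$ there is such a $w$ with
$f_\xi(i)\in w(i)$ for all $i\in Y$, and then $\xi\in u_{v_w}$. So
$\sigma=\prod_{i\in Y}\sigma_i<\kappa$ is as required.
\end{proof}

\section{The Characterization}\label{main}

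We compute the additivity and the cofinality of $\Codes$ in two ways.

\subsection{The Order of Codes}

\begin{lem}\label{parameters}
\leavevmode
\begin{enumerate}[(a)]
\item $\add(\Codes)=\min\bigl\{\add(\nst),\ \min_{S\in\nst}\add(\Pi_S)\bigr\}$.
\item $\cf(\Codes)=\max\bigl\{\cf(\nst),\ \sup_{S\in\nst}\cf(\Pi_S)\bigr\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a code $N$ and $S\in\nst$ let
\[
s(N)=\{\delta\in\supp(N):N_\delta\notin\id^-_\delta\},\qquad
\pi_S(N)=\langle N_\delta/\id^-_\delta:\delta\in S\rangle.
\]
By \ref{pr}, $\Spr$ consists exactly of the levels at which there is a null
set outside $\id^-_\delta$. Together with \ref{codes}(a), this shows that
$s:\Codes\to\nst$ and $\pi_S:\Codes\to\Pi_S$ are monotone maps with cofinal
range. So \ref{tukey}(b) gives ``$\le$'' in (a) and ``$\ge$'' in (b).

For the other inequalities, observe that
\[
s(N)\seq^*S\ \text{ and }\ \pi_S(N)\le^*\pi_S(M)
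\quad\Rightarrow\quad N\preceq M.
\]
To bound a family of codes $N$ whose size is less than the minimum in (a),
first bound the sets $s(N)$ by some $S$, and then bound the $\pi_S(N)$ by some
$\pi_S(M)$. To get a cofinal family for (b), let $S$ run through a cofinal
subset of $\nst$ of least size, and for each $S$ take $\cf(\Pi_S)$ codes whose
images are cofinal in $\Pi_S$.
\end{proof}

\begin{lem}\label{compare}
\leavevmode
\begin{enumerate}[(a)]
\item $\add(\id_\kappa)\le\add(\Codes)=\add(\id^-_\kappa)$.
\item $\cf(\id_\kappa)\ge\cf(\Codes)=\cf(\id^-_\kappa)$.
\end{enumerate}
\end{lem}

\begin{dis}
In (b) we run a long iteration and catch infinitely many of its steps in one
member of a small family. This idea is taken from \cite[3.3.16]{BGS}; see also
the comparison of $\mathfrak d(\lambda)$ with its club version in \cite{CS}.
\end{dis}

\begin{proof}
By \ref{lower}, the map $\phi(N)=\lim N$ satisfies \ref{tukey}(a), both as a
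map into $\id_\kappa$ and as a map into $\id^-_\kappa$. Two inequalities
remain.

\underline{$\add(\Codes)\le\add(\id^-_\kappa)$.} Let $N^0_\xi$ $(\xi<\lambda)$
be codes, where $\lambda<\add(\Codes)$. Given the codes $N^n_\xi$, take a
$\preceq$-bound $M^n$ for them, and use \ref{glue} to find codes
$N^{n+1}_\xi$ with
\[
N^n_\xi\seq^*M^n\cup(N^{n+1}_\xi)'.
\]
Let the code $M$ be a $\seq^*$-bound of $\{M^n:n<\omega\}$. By \ref{descent},
$\lim N^0_\xi\seq\lim M$ for every $\xi$.

\underline{$\cf(\id^-_\kappa)\le\cf(\Codes)$.} Let $F\seq\Codes$ be cofinal of
least size, and take $\sigma$ and $P\seq[F]^{<\kappa}$ from \ref{cover}. For
$u\in P$ let the code $M^u$ be a $\seq^*$-bound of $u$. We show that
$\{\lim M^u:u\in P\}$ is cofinal in $\id^-_\kappa$.

Given a code $N$, choose codes $N^i,M^i,R^i$ by recursion on $i<\sigma^+$ such
that:
\begin{enumerate}
\item $N^i$ is a $\seq^*$-bound of $\{N\}\cup\{R^j:j<i\}$, using
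\ref{codes}(b).
\item $N^i\preceq M^i\in F$.
\item $N^i\seq^*M^i\cup(R^i)'$, using \ref{glue}.
\end{enumerate}
The set $\{M^i:i<\sigma^+\}$ is covered by at most $\sigma$ members of $P$. So
there are $u\in P$ and $i_0<i_1<\cdots$ with $M^{i_n}\in u$ for all $n$. Then
$N^{i_n}\seq^*M^u\cup(N^{i_{n+1}})'$ for all $n$, and \ref{descent} gives
$\lim N\seq\lim N^{i_0}\seq\lim M^u$.
\end{proof}

\subsection{The Theorem}

\begin{thm}[Baumhauer, Goldstern and Shelah, for $\kappa$ Mahlo]\label{theorem}
Let $\kappa$ be inaccessible, and put
\begin{align*}
\lambda_1&=\add(\nst),&
\lambda_2&=\min_{S\in\nst}\add(\Pi_S),&
\lambda_3&=\add(\id_\kappa/\id^-_\kappa),\\
\mu_1&=\cf(\nst),&
\mu_2&=\sup_{S\in\nst}\cf(\Pi_S),&
\mu_3&=\cf(\id_\kappa/\id^-_\kappa).
\end{align*}
Then:
\begin{enumerate}[(a)]
\item $\add(\id^-(\QQ_\kappa))=\min\{\lambda_1,\lambda_2\}$.
\item $\add(\id(\QQ_\kappa))=\min\{\lambda_1,\lambda_2,\lambda_3\}$.
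\item $\cf(\id^-(\QQ_\kappa))=\max\{\mu_1,\mu_2\}$.
\item $\cf(\id(\QQ_\kappa))=\max\{\mu_1,\mu_2,\mu_3\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{parameters} and \ref{compare} give (a) and (c). Together with
\ref{tukey}(b) for the quotient map, they also give ``$\le$'' in (b) and
``$\ge$'' in (d).

Given fewer than $\min\{\lambda_1,\lambda_2,\lambda_3\}$ null sets $A_\xi$,
take a null set $B$ that contains each of them modulo $\id^-_\kappa$. By (a),
$\bigcup_\xi(A_\xi\setminus B)\in\id^-_\kappa$, so $\bigcup_\xi A_\xi$ is null.
This proves (b).

For (d), let $B$ run through representatives of a cofinal subset of the
quotient of size $\mu_3$. Let $X$ run through a cofinal subset of
$\id^-_\kappa$ of size $\max\{\mu_1,\mu_2\}$. The sets $B\cup X$ are cofinal in
$\id_\kappa$.
\end{proof}

\begin{rem}\label{points}
Suppose that $\kappa$ is a limit of inaccessibles, for example Mahlo. Let $S_0$
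be the set of inaccessibles below $\kappa$ that are not limits of
inaccessibles. It is unbounded, and it is nowhere stationary because it
contains none of its limit points. Singletons are null, since we can extend
the trunk of a condition in two ways. So any choice of one node at each level
in $S_0$ is a small set.

It follows that $\id^-_\kappa$ contains all singletons. By \ref{branch} it does
not contain $2^\kappa$, so its cofinality is infinite. The maxima in (c) and
(d) therefore equal $\mu_1+\mu_2$ and $\mu_1+\mu_2+\mu_3$, which is the form
stated in \cite{BGS}.
\end{rem}

\section{Covering and Uniformity}\label{diagonal}

\subsection{The Anti-Fubini Relation}

Let $\mathcal M_\kappa$ be the ideal of unions of $\kappa$ nowhere dense
subsets of $2^\kappa$, in the topology generated by the cones
$\{x:\tau\ext x\}$ for $\tau\in2^{<\kappa}$. For an ideal $\mathbf i$ on
$2^\kappa$, $\cov(\mathbf i)$ is the least number of its members that cover
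$2^\kappa$, and $\non(\mathbf i)$ is the least size of a set outside
$\mathbf i$.

\begin{thm}[\cite{Sh17}, \cite{BGS}]
Let $\kappa$ be a limit of inaccessibles, and let $\mathbf i$ be $\id_\kappa$
or $\mathcal M_\kappa$. Then $\cov(\id^-_\kappa)\le\non(\mathbf i)$ and
$\cov(\mathbf i)\le\non(\id^-_\kappa)$. In particular,
$\cov(\id_\kappa)\le\non(\id_\kappa)$.
\end{thm}

\begin{dis}
The relation below and the argument are those of \cite[4.1.3, 4.1.6]{BGS}. We
only observe that the same relation serves for both ideals.
\end{dis}

\begin{proof}
Say that $y$ \emph{copies $x$ at $\delta$} if $y(\delta+i)=x(i)$ for all
$i<\delta$. Write $x\mathrel Ty$ if this happens for unboundedly many
$\delta\in S_0$. For fixed $y$ we have $\{x:x\mathrel Ty\}\in\id^-_\kappa$ by
\ref{points}.

Now fix $x$, an ordinal $\alpha<\kappa$ and a condition $p$. By
\ref{branch}(a), $p$ has a node $\nu$ above its trunk whose length is some
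$\delta\in S_0\setminus\alpha$. There is no inaccessible in
$(\delta,\delta+\delta]$, so $\nu^\frown(x\on\delta)\in p$. Hence the set of
those $y$ that copy $x$ at no $\delta\in S_0\setminus\alpha$ is in
$\wid(\QQ_\kappa)$ and is nowhere dense. Taking the union over $\alpha$, we get
$\{y:\neg(x\mathrel Ty)\}\in\mathbf i$.

If $Y\notin\mathbf i$, the sets $\{x:x\mathrel Ty\}$ for $y\in Y$ therefore
cover $2^\kappa$. If $X\notin\id^-_\kappa$, so do the sets
$\{y:\neg(x\mathrel Ty)\}$ for $x\in X$.
\end{proof}

\begin{thebibliography}{BGS21}

\bibitem[BGS21]{BGS}
T.~Baumhauer, M.~Goldstern and S.~Shelah (2021).
The higher Cicho\'n diagram.
\emph{Fund. Math.} 252, 241--314. arXiv:1806.08583.

\bibitem[CS95]{CS}
J.~Cummings and S.~Shelah (1995).
Cardinal invariants above the continuum.
\emph{Ann. Pure Appl. Logic} 75, 251--268.

\bibitem[GH75]{GH}
F.~Galvin and A.~Hajnal (1975).
Inequalities for cardinal powers.
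\emph{Ann. of Math.} 101, 491--498.

\bibitem[Sh00]{Sh00}
S.~Shelah (2000).
The generalized continuum hypothesis revisited.
\emph{Israel J. Math.} 116, 285--321.

\bibitem[Sh06]{Sh06}
S.~Shelah (2006).
More on the revised GCH and the black box.
\emph{Ann. Pure Appl. Logic} 140, 133--160. arXiv:math/0406482.

\bibitem[Sh17]{Sh17}
S.~Shelah (2017).
A parallel to the null ideal for inaccessible $\lambda$: Part I.
\emph{Arch. Math. Logic} 56, 319--383. arXiv:1202.5799.

\end{thebibliography}
\end{document}
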